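# A short proof that tame Brauer classes of prime period over a $p$-adic curve are sums of two cyclic classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be the function field of a $p$-adic curve and let $\ell\ne p$ be a prime. We give a short proof of the theorem of Brussel and Tengan that every class in $\mathrm{Br}(F)[\ell]$ is a sum of two $\mathbb Z/\ell$-cyclic classes. The two characters are constructed from the Chinese remainder theorem and the Steinberg relation. The proof uses neither Saltman's index and cyclicity theorems nor a theorem lifting cohomology classes from the closed fibre.

## 1. Introduction

Throughout, $F$ is a finitely generated field of transcendence degree one over $\mathbb Q_p$, and $\ell\neq p$ is a prime. We do not assume $\mu_\ell\subset F$. For a field $E$ put $H^1(E)=H^1(E,\mathbb Z/\ell)$. For $\chi\in H^1(E)$ and $f\in E^*$, let $(\chi,f)\in \mathrm{Br}(E)[\ell]$ be the corresponding cyclic class.

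**Theorem.** *Every $\alpha\in\mathrm{Br}(F)[\ell]$ can be written as*
$$\alpha=(\chi,f)+(\psi,g),\qquad \chi,\psi\in H^1(F),\quad f,g\in F^*.$$

It follows that the $\mathbb Z/\ell$-length of $F$ is two, and that every division algebra of period $\ell$ and index $\ell^2$ over $F$ is a tensor product of two cyclic division algebras (§5).

### Previous proofs

Saltman proved that the index of $\alpha$ divides $\ell^2$ [Sa97]. He later characterized the classes of index $\ell$ by the absence of "hot points" and proved that they are cyclic [Sa07]. Using this, Suresh [Su] proved the Theorem when $\mu_\ell\subset F$.

Brussel and Tengan [BT1] proved it in general. They use all three of Saltman's theorems, the Grunwald–Wang theorem, and a lifting map built in [BT2] from Grothendieck's existence theorem.

Brussel, McKinnie and Tengan [BMT] gave a second proof, which covers every period prime to $p$. It avoids Saltman's theorems. Instead it develops a theory for gluing cohomology classes across the nodes of the closed fibre and lifting them to $F$, based on proper base change and absolute purity.

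### What is new

Only the proof is new, and we treat prime period, as [BT1] does. The plan of subtracting one cyclic class and showing that the remainder is cyclic comes from the papers above. Our function $f$ is essentially the function $\pi$ of [BT1], and the local normal form (3) below is Saltman's.

The proofs in [BT1] and [BMT] control where the characters ramify on the whole of a model of $F$. We show that such control is unnecessary. We choose $\chi$ to remove the vertical ramification of $\alpha$, prescribe it at finitely many closed points, and let it acquire arbitrary horizontal ramification elsewhere. At every other closed point, $\alpha$ is locally of the form $(\ast,f)$, so $\alpha-(\chi,f)$ is locally cyclic whatever $\chi$ does there. The remainder has only horizontal ramification, so it is locally zero at all but finitely many closed points. A second approximation then produces a character $\psi$ that splits it.

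No hot points, Picard groups or Grunwald–Wang theorem appear, and $\ell=2$ is not a special case. The missing roots of unity are handled by taking an average.

## 2. Classical facts used

We use the basic properties of cyclic algebras [GS]. If $0\ne\psi\in H^1(E)$, the classes split by the cyclic extension $E(\psi)$ are exactly the classes $(\psi,g)$.

Suppose $E$ contains a fixed primitive $\ell$-th root of unity $\zeta$. Kummer theory gives an isomorphism $E^*/E^{*\ell}\to H^1(E)$, $a\mapsto\chi_a$, and we write $(a,b)=(\chi_a,b)$. This symbol is bimultiplicative and antisymmetric, and it satisfies $(1-c,c)=0$ and $(c,c)=(-1,c)$. A discrete valuation $v$ with residue field $\kappa$ of characteristic $\neq\ell$ has a residue map $\partial_v:\mathrm{Br}(E)[\ell]\to\kappa^*/\kappa^{*\ell}$, with $\partial_v(a,b)=\bar a^{\,v(b)}$ when $v(a)=0$. A class is *unramified* at $v$ if its residue is trivial.

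The proof of the Theorem uses three further classical results.

**(A) Resolution** ([Lip]; [Liu, 8.3.44 and 9.2.26]). Given $\alpha\in \mathrm{Br}(F)[\ell]$, there is a regular, flat, projective $\mathbb Z_p$-model $X_0$ of $F$ on which the union $D_0$ of the closed fibre and the ramification divisor of $\alpha$ has simple normal crossings.

**(B) Purity and reciprocity** ([AG, Prop. 7.4]; [Ka, §1]). Let $R$ be an excellent two-dimensional regular local ring containing $1/\ell$ and $\zeta$, and let $\gamma\in\mathrm{Br}(\mathrm{Frac}\,R)[\ell]$.

1. If $\gamma$ is unramified at all height one primes, then it comes from $\mathrm{Br}(R)$.
2. If $x$ is a regular parameter and $\gamma$ is ramified at most at $(x)$, then $\partial_x\gamma$ is represented by a unit of $R/(x)$.

**(C) Lichtenbaum's Hasse principle** ([Lic]; stated in this form in [Te, §3]). Let $L$ be the function field of a smooth projective $p$-adic curve. Then $\mathrm{Br}(L)\to\prod_Q\mathrm{Br}(L_Q)$ is injective, where $L_Q$ runs over the completions at the closed points of the curve.

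Fact (C) serves only as a test for the vanishing of a class. The earlier proofs use the vanishing of the Brauer group of a regular proper model for the same purpose.

## 3. Setup and two lemmas

### The model

Fix $\alpha$, and take $X_0$ and $D_0$ as in (A). Put $K=F(\zeta)$ and $G=\mathrm{Gal}(K/F)$. The normalization $X$ of $X_0$ in $K$ is finite étale over $X_0$. Hence $X$ is regular, and the preimage $D$ of $D_0$ has simple normal crossings. Let $C=\bigcup C_i\subset D$ be the reduced closed fibre of $X$.

The $C_i$ are the *vertical* prime divisors, and all others are *horizontal*. Every closed point of $X$ lies on $C$ and has finite residue field. A horizontal prime divisor is integral and finite over the henselian ring $\mathbb Z_p$, so
$$\text{each horizontal prime divisor contains exactly one closed point of } X. \tag{1}$$
The semilocal ring of $X$ or $X_0$ at a finite set of closed points is regular, hence factorial.

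### The function $f$ and the set $S$

Choose a finite set $N$ of closed points of $X_0$ that contains the singular points of $D_0$ and meets every vertical component. Let $f\in F^*$ generate the ideal of the reduced closed fibre in $\mathcal O_{X_0,N}$. On $X$ we have $\mathrm{div}(f)=C+H$, where $H$ is horizontal and avoids the preimage of $N$. Let $S$ consist of this preimage together with the closed points in the support of $H$. Then:

- $S$ is finite and $G$-stable, contains the singular points of $D$, and meets every $C_i$.
- $f$ has valuation $1$ along every $C_i$. It is a local equation for $C$ at each singular point of $D$ and at each closed point outside $S$.

### Local notation

For a closed point $z\in X$, let $(\mathcal O_z,\mathfrak m_z)$ be its local ring, and let $K_z$ be the fraction field of the henselization $\mathcal O_z^h$. A subscript $z$ on a character or Brauer class of $K$ denotes restriction to $K_z$.

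Let $\nu_z\in H^1(K_z)$ be the unramified character sending the Frobenius of $\kappa(z)$ to $1$. By Kummer theory for $\kappa(z)$, the characters $(\chi_u)_z$ with $u\in\mathcal O_z^*$ are exactly the multiples of $\nu_z$.

For $a,b\in K^*$, write $a\approx_z b$ if $a/b\in1+\mathfrak m_z$. In that case $(\chi_a)_z=(\chi_b)_z$ by Hensel's lemma.

For $\gamma,\gamma'\in\mathrm{Br}(K)[\ell]$, write $\gamma\equiv_z\gamma'$ if $\gamma-\gamma'$ is unramified along every prime divisor through $z$. Since $\mathrm{Br}(\mathcal O_z^h)=\mathrm{Br}(\kappa(z))=0$, fact (B1) gives
$$\gamma\equiv_z\gamma'\ \Longrightarrow\ \gamma_z=\gamma'_z. \tag{2}$$

Finally, let $U\subset K^*$ be the group of functions with valuation $0$ along every $C_i$. Let $U_z$ be the group of functions with valuation $0$ along every $C_i$ through $z$.

**Lemma 1 (approximation).** *Let $T\supset S$ be a finite set of closed points of $X$.*

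*(a) Given $b_z\in U_z$ for each $z\in T$, there is $b\in U$ with $b\approx_z b_z$ for all $z\in T$.*

*(b) For each $i$, let $r_i\in\kappa(C_i)^*$ be regular with value $1$ at every point of $T\cap C_i$. Then there is $b\in U$ with $b|_{C_i}=r_i$ for all $i$, and $b\approx_z1$ for all $z\in T$.*

*Proof.* Let $A=\mathcal O_{X,T}$. Every $C_i$ meets $T$, so it defines a height one prime of $A$.

(a) The divisor of $b_z$ on $\mathrm{Spec}\,\mathcal O_z$ is horizontal. By (1), its components pass through no other point of $T$. As $A$ is factorial, the sum of these divisors over $z\in T$ is the divisor on $\mathrm{Spec}\,A$ of some $b'\in K^*$. Then $b'\in U$, and $b_z/b'\in\mathcal O_z^*$ for each $z\in T$. By the Chinese remainder theorem there is $c\in A^*$ with $c(z)=(b_z/b')(z)$ for all $z\in T$. Take $b=b'c$.

(b) Where two components of $C$ cross, with local equations $x$ and $y$, we have
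$$\mathcal O_z/(xy)=\mathcal O_z/(x)\times_{\kappa(z)}\mathcal O_z/(y).$$
The $r_i$ agree at these points, so they define an element of the quotient $\mathcal O_{C,T}$ of $A$. Any lift $b\in A$ has value $1$ at every point of $T$, and so lies in $A^*\subset U$. ∎

**Lemma 2 (local form).** *For every closed point $z\in X$ there are $a_z,h_z\in U_z$ and $w_z\in\mathcal O_z^*$ such that*
$$\alpha\equiv_z(a_z,f)+(w_z,h_z).$$
*If $z\notin S$, the second term can be omitted.*

*Proof.* Suppose first that $D$ is regular at $z$. Near $z$ it coincides with $C$; let $x$ be a local equation. By (B2) there is $u\in\mathcal O_z^*$ with
$$\alpha\equiv_z(u,x)=(u,f)+(u,x/f),$$
and $x/f\in U_z$. If $z\notin S$ we are in this case, and we may take $x=f$.

Now suppose that two components of $D$ cross at $z$, with local equations $x,y$, where $x=0$ is vertical. Represent $\partial_x\alpha$ by $uy^m$ with $u\in\mathcal O_z^*$ and $m\in\mathbb Z$. On $\mathcal O_z$, the class $\alpha-(uy^m,x)$ is ramified at most at $(y)$. So by (B2) there is $v\in\mathcal O_z^*$ with
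$$\alpha\equiv_z(uy^m,x)+(v,y). \tag{3}$$
If $y=0$ is horizontal, then $y\in U_z$ and we may take $x=f$, so (3) has the required form.

If $y=0$ is vertical, we may take $xy=f$. Substituting $x=f/y$ in (3) gives
$$\alpha\equiv_z(u,f)+m\,(y,f)+(w,y),\qquad w=(-1)^m v/u.$$
For $c\in\mathcal O_z^*$ put $t_c=y^{\ell-1}-cx$. It is divisible by neither $x$ nor $y$, so $t_c\in U_z$. Since $y\,t_c=y^\ell(1-cf/y^\ell)$, the Steinberg relation gives $(y\,t_c,\,cf)=0$. That is,
$$(cf,y)=(t_c,cf).$$
Taking $c=1$ gives $(y,f)=-(t_1,f)$. Subtracting the case $c=1$ from the case $c=w$ gives $(w,y)=(t_w/t_1,f)+(w,t_w^{-1})$. Hence
$$\alpha\equiv_z\big(u\,t_1^{-m-1}t_w,\ f\big)+\big(w,\ t_w^{-1}\big).\qquad ∎$$

## 4. Proof of the Theorem

Since $|G|$ divides $\ell-1$, restriction identifies $H^1(F)$ with $H^1(K)^G$, and $\mathrm{Br}(F)[\ell]$ with $\mathrm{Br}(K)[\ell]^G$. We use the following observation twice.

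> **Averaging.** A nonempty $G$-stable affine subspace $\Sigma$ of the $\mathbb F_\ell$-vector space $H^1(K)$ meets $H^1(F)$. Indeed, if $\chi\in\Sigma$, then $|G|^{-1}\sum_{\sigma\in G}\sigma\chi\in\Sigma$.

Each $\sigma\in G$ fixes $\alpha$ and $f$, permutes the $C_i$, and induces isomorphisms $K_z\to K_{\sigma z}$ carrying $\nu_z$ to $\nu_{\sigma z}$. It also preserves the subspace $\{\chi_a:a\in U\}$, because $\sigma\chi_a$ is a multiple of $\chi_{\sigma a}$.

### Step 1. Removing the vertical ramification

*There is $\chi\in H^1(F)$ such that, with $\beta=\alpha-(\chi,f)$:*

*(i) over $K$ we have $\chi=\chi_a$ for some $a\in U$;*

*(ii) $\beta$ is unramified along every $C_i$;*

*(iii) $\beta_z\in(\nu_z,K_z^*)$ for every $z\in S$.*

These conditions define a $G$-stable affine subspace of $H^1(K)$. By averaging, it suffices to satisfy them over $K$.

By Lemma 1(a), choose $a'\in U$ with $a'\approx_z a_z$ for all $z\in S$, where $a_z$ is given by Lemma 2. Let $\rho_i$ be the residue of $\alpha-(a',f)$ along $C_i$. For $z\in S\cap C_i$ we have
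$$\alpha-(a',f)\equiv_z(a_z/a',f)+(w_z,h_z),$$
and the last term is unramified along $C_i$. So $\rho_i$ is represented by $(a_z/a')|_{C_i}$, which has value $1$ at $z$.

It follows that $\rho_i$ has a single representative $r_i$ with value $1$ at all points of $S\cap C_i$. To see this, take any representative $r$, choose $s_z\in\kappa(C_i)^*$ such that $rs_z^\ell$ has value $1$ at $z$, and put $r_i=rs^\ell$, where $s$ is close to $s_z$ at each $z$ by weak approximation.

By Lemma 1(b), lift the $r_i$ to $a''\in U$ with $a''\approx_z1$ for all $z\in S$. Put $a=a'a''$ and $\chi=\chi_a$, so that (i) holds. Condition (ii) holds because $(a'',f)$ has residue $\rho_i$ along $C_i$. For $z\in S$ we have $a\approx_z a_z$, so $\beta_z=(w_z,h_z)_z$ by (2). As $w_z$ is a unit, (iii) holds.

### Step 2. A character that splits the remainder locally

Fix $\chi\in H^1(F)$, $a\in U$ and $\beta\in\mathrm{Br}(F)[\ell]$ satisfying (i)–(iii).

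*There is a nonzero $\psi\in H^1(F)$ with $\beta_z\in(\psi_z,K_z^*)$ for every closed point $z\in X$.*

Let $T$ consist of $S$ and the closed points on the ramification divisor of $\beta$ on $X$. The set $T$ is $G$-stable, and it is finite by (ii) and (1). If $z\notin T$, then $\beta_z=0$ by (2). So by (iii) it suffices to find $\psi\in H^1(F)$ with
$$\psi_z=\nu_z\quad(z\in S),\qquad\qquad(\psi,f)_z=\beta_z\quad(z\in T\setminus S). \tag{4}$$
Such a $\psi$ is nonzero because $S\neq\emptyset$. The conditions (4) define a $G$-stable affine subspace of $H^1(K)$, so again it suffices to satisfy them over $K$.

For $z\in S$, choose $b_z\in\mathcal O_z^*$ with $(\chi_{b_z})_z=\nu_z$. For $z\in T\setminus S$, put $b_z=a_z/a\in U_z$; then $\beta_z=(b_z,f)_z$ by Lemma 2 and (2). Lemma 1(a) gives $b$ with $b\approx_z b_z$ for all $z\in T$, and $\psi=\chi_b$ satisfies (4).

### Step 3. Conclusion

Let $L=K(\psi)$, and let $Q$ be a closed point of the smooth projective curve with function field $L$. It lies over a closed point $P$ of the generic fibre of $X$. Let $z$ be the closed point of $X$ in the closure of $P$.

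The completion $K_P$ contains $K_z$. Indeed, let $V\subset K_P$ be the ring of $P$-integral elements whose value in the $p$-adic field $\kappa(P)$ is integral. This local ring dominates $\mathcal O_z$, and it is henselian, by Hensel's lemma applied first in $\kappa(P)$ and then in $K_P$. So the inclusion $\mathcal O_z\subset V$ extends to $\mathcal O_z^h$. The extension is injective because $\mathcal O_z^h$ is a domain algebraic over $\mathcal O_z$.

Thus $K_z\subset K_P\subset L_Q$. Since $\psi$ vanishes over $L$, Step 2 shows that $\beta$ vanishes over $L_Q$. This holds for every $Q$, so $L$ splits $\beta$ by (C). As $[L:F(\psi)]$ is prime to $\ell$, the field $F(\psi)$ already splits $\beta$. Hence $\beta=(\psi,g)$ for some $g\in F^*$, and
$$\alpha=(\chi,f)+(\psi,g).\qquad ∎$$

## 5. Consequences

The $\mathbb Z/\ell$-*length* of $F$ is the least $d$ such that every class in $\mathrm{Br}(F)[\ell]$ is a sum of $d$ cyclic classes $(\chi,f)$. The $\ell$-*Brauer dimension* is the least $d$ such that every such class has index dividing $\ell^d$.

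**Corollary.**

1. *Every central division $F$-algebra $\Delta$ of period $\ell$ has index $\ell$ or $\ell^2$.*
2. *If the index is $\ell^2$, then $\Delta$ is a tensor product of two cyclic division algebras of degree $\ell$. In particular, it is decomposable and is a crossed product with group $(\mathbb Z/\ell)^2$.*
3. *The $\mathbb Z/\ell$-length and the $\ell$-Brauer dimension of $F$ both equal $2$.*

*Proof.* By the Theorem, $\Delta$ is Brauer equivalent to $\Delta_1\otimes_F\Delta_2$, with each $\Delta_i$ cyclic of degree $\ell$. This gives the first assertion.

If $\Delta$ has index $\ell^2$, then $\Delta\cong\Delta_1\otimes_F\Delta_2$ by comparing dimensions. So both factors are division algebras, and $F(\chi)\otimes_FF(\psi)$ is a maximal subfield of $\Delta$ with Galois group $(\mathbb Z/\ell)^2$.

For the third assertion it remains to exhibit a class of period $\ell$ and index $\ell^2$. Such classes are well known (compare the appendix to [Sa97] by Jacob and Tignol), and we include one for completeness.

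Take $X$, $f$, $S$ as in §3 for $\alpha=0$, and choose closed points $z,z'\in C_1\setminus S$ in different $G$-orbits. Let $A$ be the semilocal ring of $X$ at these two orbits. By the Chinese remainder theorem and averaging inside $\{\chi_c:c\in A^*\}$, there are $a,b\in A^*$ such that $\theta=\chi_a$ and $\eta=\chi_b$ lie in $H^1(F)$ and
$$\theta_z=0,\qquad\theta_{z'}=\nu_{z'},\qquad\eta_z=\nu_z.$$
Thus $a(z)$ is an $\ell$-th power, while $a(z')$ and $b(z)$ are not. Choose $y\in F$ such that $f,y$ are regular parameters at $z$, and put $\gamma=(\theta,f)+(\eta,y)$.

Let $\kappa=\kappa(C_1)$ and $\kappa'=\kappa(\bar a^{1/\ell})$. By the Nakayama–Witt formula [JW, Thm. 5.15], the index of $\gamma$ over the completion of $K$ along $C_1$ is
$$[\kappa':\kappa]\cdot\mathrm{ind}\,(\bar b,\bar y)_{\kappa'}.$$
The first factor is $\ell$, because $a(z')$ is not an $\ell$-th power. The place $z$ splits in $\kappa'$, and at a place above it the symbol $(\bar b,\bar y)$ has the nontrivial residue $b(z)$. So the second factor is also $\ell$, and $\gamma$ has index $\ell^2$. ∎

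Division algebras of index $\ell$ over $F$ are cyclic by [Sa07, Thm. 5.1]. Combined with the Corollary, this gives the last statement of [BT1], that every division algebra of period $\ell$ over $F$ is a crossed product. That index $\ell$ case is our only use of [Sa07]; the Theorem and the Corollary do not depend on it.
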